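\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{Continuous periodic decompositions and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\vol}{{\sf vol}}
\newcommand{\gen}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
Laczkovich and R\'ev\'esz showed in 1989 that a bounded continuous function on the line that is annihilated by a product of difference operators is a sum of continuous periodic functions. We determine how far this extends beyond the line. In $\R^d$ with $d\geqslant 2$, it holds for a given system of non-zero periods if and only if they generate a discrete subgroup. We also classify the locally compact abelian groups in which it holds for all systems of periods. The main obstruction comes from the volume class of a closed hyperbolic manifold.
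\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the problem of recognising sums of continuous periodic functions of several variables by the difference equation that they satisfy.

Let $G$ be a locally compact abelian group and $BC(G)$ the Banach space of bounded continuous functions $G\to \C$. For $a\in G$, write $\tau_af(x)=f(x+a)$ and $\Delta_a=\tau_a-I$, so that $f$ is {\em $a$-periodic} when $\Delta_af=0$. Since these operators commute, a sum
\begin{equation}\label{sum}
f=f_1+\cdots+f_n,\qquad \Delta_{a_i}f_i=0,
\end{equation}
always satisfies
\begin{equation}\label{diff}
\Delta_{a_1}\cdots\Delta_{a_n}f=0.
\end{equation}
We say that $a_1,\ldots,a_n$ have the {\em decomposition property} if, conversely, every $f\in BC(G)$ satisfying \eqref{diff} has a representation \eqref{sum} with all $f_i\in BC(G)$. If this is true of every finite sequence in $G$, then $BC(G)$ is said to have the decomposition property.

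The question of when \eqref{diff} implies \eqref{sum} was raised by I.~Ruzsa in the 1970s and is surveyed by B.~Farkas and Sz.~R\'ev\'esz in \cite{FR}. After M.~Wierdl \cite{wierdl} had treated two periods, M.~Laczkovich and R\'ev\'esz \cite{LR1} proved that $BC(\R)$ has the decomposition property. Averaging arguments give the analogous statement on every abelian group for bounded functions, and on every locally compact abelian group for bounded uniformly continuous functions \cite{gajda,LR2}. There are also extensions to commuting operators \cite{KS,LR2}. However, averaging along an unbounded orbit may destroy continuity and, as is pointed out in \cite{FR}, none of these extensions recovers the theorem on $BC(\R)$. This leaves the problem of whether that theorem holds on other groups. To our knowledge, it has been open even for the plane.

Our first result solves the problem for every system of periods in Euclidean space.

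\begin{thm}\label{euclid}
Let $d\geqslant 2$. Then non-zero vectors $a_1,\ldots,a_n\in\R^d$ have the decomposition property if and only if they generate a discrete subgroup of $\R^d$.
\end{thm}

For example, almost every system of $d+1$ vectors in $\R^d$ fails the decomposition property, although all of its proper subsystems have it.

The second result solves the problem for all groups. Recall that an element $a\in G$ is {\em compact} if $\ov{\gen a}$ is compact. We let $\T$ denote the circle group and $\Z_p$ the $p$-adic integers.

\begin{thm}\label{groups}
The following are equivalent for a locally compact abelian group $G$.
\begin{enumerate}
\item $BC(G)$ has the decomposition property,
\item any three elements of $G$ have the decomposition property,
\item at least one of the following holds,
\begin{enumerate}
\item every element of $G$ is compact,
\item every finitely generated subgroup of $G$ is discrete,
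\item $G$ has an open subgroup $G_0$, isomorphic to $\R$, $\Z\times\T$ or $\Z\times\Z_p$ for a prime $p$, so that $G/G_0$ is a torsion group.
\end{enumerate}
\end{enumerate}
\end{thm}

Thus the Laczkovich--R\'ev\'esz theorem holds on the multiplicative group of $\Q_p$, but fails on $\R\times \T$, $\R\times\Z$ and $\Z^2\times\T$. The number three in (2) cannot be lowered (Remark \ref{three}).

The positive results are proved in Sections \ref{sec:discrete} and \ref{sec:rank one}. The negative ones have two different sources. For two parallel periods, a simple small divisor construction suffices (Section \ref{sec:two}). When the failure of discreteness involves $k+1\geqslant 3$ periods, our counterexample is the volume of a moving simplex in hyperbolic $k$-space. To show that it has no decomposition, we let a cocompact hyperbolic lattice act on a space of bounded functions, commuting with translations and fixing the continuous functions. A continuous decomposition would then force the volume class of the lattice to vanish. This is carried out in Sections \ref{sec:volume} and \ref{sec:three}.

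\section{Means and the complex of periodic functions}\label{sec:means}

We use the structure and duality theory of locally compact abelian groups freely (see \cite{HR}). In particular, a non-compact element generates a discrete infinite cyclic subgroup.

Fix a non-principal ultrafilter $\mathcal U$ on the positive integers. For a bounded function $f$ on an abelian group and an element $a$ of the group, set
$$
P_af(x)=\lim_{N\to\mathcal U}\frac1N\sum_{m=0}^{N-1}f(x+ma).
$$
Then $P_a$ is a contractive projection onto the $a$-periodic functions that commutes with all translations. The same applies to functions with values in a dual Banach space, when the limit is taken in the weak$^*$ topology. If $f$ satisfies \eqref{diff}, then $\Delta_{a_1}\cdots\Delta_{a_{n-1}}f$ is $a_n$-periodic and hence
\begin{equation}\label{peel}
\Delta_{a_1}\cdots\Delta_{a_{n-1}}P_{a_n}f=\Delta_{a_1}\cdots\Delta_{a_{n-1}}f.
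\end{equation}
This use of means is due to Z.~Gajda \cite{gajda}. Note that, if $a$ is a compact element and $f$ is continuous, then $P_af$ is the Haar average of $f$ over $\ov{\gen a}$ and so is continuous.

Suppose now that $a_0,\ldots,a_n$ are elements of an abelian group $\Lambda$ and let ${\bf e}_0,\ldots,{\bf e}_n$ be the standard basis of $\C^{n+1}$. We let $C_p\subseteq \ell^\infty(\Lambda)\otimes\bigwedge^p\C^{n+1}$ consist of the sums
$$
u=\sum_{i_1<\cdots<i_p}u_{i_1,\ldots,i_p}\,{\bf e}_{i_1}\wedge\cdots\wedge{\bf e}_{i_p}
$$
in which $u_{i_1,\ldots,i_p}$ has each of $a_{i_1},\ldots,a_{i_p}$ as a period. The coefficients are extended to all $p$-tuples so as to be alternating. Contraction with the functional ${\bf e}_i\mapsto1$ gives a complex
$$
\cdots\overset\partial\longrightarrow C_2\overset\partial\longrightarrow C_1\overset\partial\longrightarrow C_0=\ell^\infty(\Lambda),
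\qquad
(\partial u)_{i_1,\ldots,i_p}=\sum_iu_{i,i_1,\ldots,i_p}.
$$
A bounded periodic decomposition of $f$ is thus an element $u\in C_1$ with $\partial u=f$.

The next lemma deduces exactness from the fact that averaging operators are null-homotopic. A similar device is applied to the cochain complexes of Banach modules by C.~Rosendal \cite{rosendal}.

\begin{lemme}\label{exact}
The complex is exact at $C_p$ for all $p\geqslant1$.
\end{lemme}

\begin{proof}
Let $P_{a_i}$ act on coefficients and define $h_i\colon C_p\to C_{p+1}$ by $h_iu={\bf e}_i\wedge P_{a_i}u$. Then $\partial h_i+h_i\partial=P_{a_i}$, so the chain map
$$
(I-P_{a_0})\cdots(I-P_{a_n})
$$
is homotopic to the identity. It annihilates every $a_i$-periodic function, because each factor preserves $a_i$-periodicity. It therefore vanishes on $C_p$ for $p\geqslant 1$.
\end{proof}

\section{Discrete groups of periods}\label{sec:discrete}

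Although means are available only in dual spaces, a dimension shift allows us to decompose functions with values in any Banach space.

\begin{lemme}\label{vector}
Suppose $\Gamma$ is an abelian group, $a_1,\ldots,a_n\in\Gamma$ and $X$ is a Banach space. Then every bounded $f\colon \Gamma\to X$ satisfying \eqref{diff} has a representation \eqref{sum} with bounded $f_i\colon\Gamma\to X$.
\end{lemme}

\begin{proof}
We argue by induction on $n$, for all $\Gamma$ and $X$ at once, the case $n=1$ being trivial. Set $T=\Delta_{a_1}\cdots\Delta_{a_{n-1}}$ and let $u=P_{a_n}f$, computed in $X^{**}$. By \eqref{peel}, $Tu=Tf$ takes its values in $X$. So the induced function
$$
\ov u\colon \Gamma/\gen{a_n}\to X^{**}/X
$$
satisfies $T\ov u=0$. By induction, $\ov u=\sum_{i<n}\ov v_i$ for some bounded functions $\ov v_i\colon \Gamma/\gen{a_i,a_n}\to X^{**}/X$. Lift these pointwise to bounded functions $v_i\colon\Gamma/\gen{a_i,a_n}\to X^{**}$. Then $f_n=u-\sum_{i<n}v_i$ is bounded, $a_n$-periodic and $X$-valued, and $T(f-f_n)=0$. The induction hypothesis now applies to $f-f_n$.
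\end{proof}

\begin{prop}\label{discrete}
Suppose $a_1,\ldots,a_n$ generate a discrete subgroup $\Gamma$ of a locally compact abelian group $G$. Then they have the decomposition property.
\end{prop}

\begin{proof}
Let $f\in BC(G)$ satisfy \eqref{diff}. Then so does the bounded function $F\colon\Gamma\to BC(G)$ given by $F(z)=\tau_zf$. By Lemma \ref{vector}, $F=\sum_iF_i$ for some bounded $F_i\colon\Gamma\to BC(G)$ with $F_i(z+a_i)=F_i(z)$. Choose a Bruhat function for $\Gamma$, that is, a continuous $\varphi\geqslant0$ on $G$ for which the sum $\sum_{z\in\Gamma}\varphi(x-z)$ is locally finite and equal to $1$. The functions
$$
f_i(x)=\sum_{z\in\Gamma}\varphi(x-z)\cdot F_i(z)(x-z)
$$
are bounded, continuous and $a_i$-periodic, and their sum is $f$.
\end{proof}

\section{Groups of rank one}\label{sec:rank one}

As in \cite{LR1}, the remaining positive cases rest on the Gottschalk--Hedlund theorem \cite[Theorem 14.11]{GH}. It states that a continuous function with bounded Birkhoff sums over a minimal homeomorphism of a compact space is the coboundary of a continuous function.

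\begin{lemme}\label{gh}
Suppose $Y$ is a locally compact abelian group and $b\in Y$ is an element so that $\ov{\gen b}$ is either finite or compact and open. If $h\colon Y\to\C$ is bounded and $\Delta_bh$ is continuous, then $(I-P_b)h$ is continuous.
\end{lemme}

\begin{proof}
If $b$ has finite order, then $(I-P_b)h$ is a linear combination of translates of $\Delta_bh$. Otherwise, each coset of $\ov{\gen b}$ is a compact open set on which translation by $b$ is minimal. As $h$ is bounded, so are the Birkhoff sums of $\Delta_bh$. On each coset, there is therefore a continuous $h'$ with $\Delta_bh'=\Delta_bh$, and there $(I-P_b)h=(I-P_b)h'$ is continuous.
\end{proof}

\begin{prop}\label{rank one}
Let $a_1,\ldots,a_n$ be elements of a locally compact abelian group $G$. Assume that, whenever $a_i$ is non-compact, the closed subgroup of $G/\gen{a_i}$ generated by any $a_l$ is either finite or compact and open. Then $a_1,\ldots,a_n$ have the decomposition property.
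\end{prop}

\begin{proof}
Let $f\in BC(G)$ satisfy \eqref{diff} and set $T=\Delta_{a_1}\cdots\Delta_{a_{n-1}}$. By induction, it suffices to find an $a_n$-periodic $f_n\in BC(G)$ with $Tf_n=Tf$. If $a_n$ is compact, take $f_n=P_{a_n}f$. If not, view $u=P_{a_n}f$ as a function on $G/\gen{a_n}$. By \eqref{peel}, $Tu=Tf$ is continuous. Applying Lemma \ref{gh} to $a_1,\ldots,a_{n-1}$ in turn, we find that
$$
f_n=(I-P_{a_{n-1}})\cdots(I-P_{a_1})u
$$
is continuous. Since $TP_{a_l}=0$ for $l<n$, we have $Tf_n=Tu=Tf$.
\end{proof}

\section{Irrational circuits and characters}\label{sec:circuits}

In this section and the next, $G$ is a compactly generated locally compact abelian group. Thus $G=\R^d\times\Z^m\times K$ with $K$ compact, and the projection ${\sf pr}\colon G\to\R^{d+m}$ is a proper homomorphism. We write $e(t)=e^{2\pi it}$.

\begin{defi}
A sequence $a_0,\ldots,a_k\in G$ with $k\geqslant 1$ is an {\em irrational circuit} if it is linearly independent over $\Z$, while ${\sf pr}(a_0),\ldots,{\sf pr}(a_k)$ is a minimal linearly dependent family over $\R$.
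\end{defi}

Fix an irrational circuit $a_0,\ldots,a_k$ and let $\Gamma=\gen{a_0,\ldots,a_k}$. There is a relation $\sum_l\lambda_l\,{\sf pr}(a_l)=0$ with all $\lambda_l\neq0$. Also, because ${\sf pr}$ is proper, any $k$ of the $a_l$ generate a cocompact subgroup of $\ov\Gamma$.

\begin{lemme}\label{characters}
Suppose $\Gamma\leqslant D\leqslant G$ and that $\theta\colon D\to\R$ is a homomorphism, not necessarily continuous, vanishing on $\Gamma$. Let $C\subseteq G$ be compact, $F\subseteq D$ finite and $\delta>0$. Then there are continuous characters $\chi_0,\ldots,\chi_k$ of $G$ so that, for all $i$,
\begin{enumerate}
\item $\chi_i(a_i)\neq1$, while $\chi_i(a_l)=1$ for $l\neq i$,
\item $|\chi_i-\chi_0|<\delta$ on $C$,
\item $|\chi_i-e\circ\theta|<\delta$ on $F$.
\end{enumerate}
\end{lemme}

\begin{proof}
For $l\neq i$, fix a linear functional $\ell_{i,l}$ on $\R^{d+m}$ that is $1$ on ${\sf pr}(a_l)$ and $0$ on ${\sf pr}(a_r)$ for $r\neq i,l$. Its value on ${\sf pr}(a_i)$ is then $-\lambda_l/\lambda_i$. As the $a_l$ are independent over $\Z$ and $\R$ is divisible, there is a homomorphism $\sigma\colon D\to\R$ with $\sigma(a_0)=1$ and $\sigma(a_1)=\cdots=\sigma(a_k)=0$.

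Let $s>0$. By Kronecker's approximation theorem, the character $e\circ(\theta+s\sigma)$ of the abstract group $D$ is a pointwise limit of continuous characters of $G$. So there is a continuous character $\eta$ that is within $s$ of it on $F$ and satisfies $\eta(a_l)=e(t_l)$ for some numbers $|t_l|\leqslant2s$ with $\sum_l\lambda_lt_l\neq0$. Set
$$
\chi_i(x)=\eta(x)\cdot e\Big(-\sum_{l\neq i}t_l\,\ell_{i,l}\big({\sf pr}(x)\big)\Big).
$$
Then $\chi_i(a_l)=1$ for $l\neq i$ and $\chi_i(a_i)=e\big(\lambda_i\inv\sum_l\lambda_lt_l\big)$. Also, $\chi_i-\eta\to0$ uniformly on compact sets as $s\to0$. All three conditions therefore hold for small $s$.
\end{proof}

\begin{lemme}\label{returns}
Let $U$ be a neighbourhood of $0$ in $G$, $N\geqslant1$ an integer and $\delta>0$. Then there is $\delta'>0$ with the following property. If $\chi$ is a character with $\chi(a_1)=\cdots=\chi(a_k)=1$ and $0<|\chi(a_0)-1|<\delta'$, then $|\chi(\eps)+1|<\delta$ for some $\eps\in U\cap N\Gamma$.
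\end{lemme}

\begin{proof}
Because $\gen{Na_1,\ldots,Na_k}$ is cocompact in $\ov{N\Gamma}$, there is a finite set $F\subseteq N\Gamma$ so that
$$
N\Gamma=\gen{Na_1,\ldots,Na_k}+F+(U\cap N\Gamma).
$$
If $\delta'$ is small, then $|\chi-1|<\delta/2$ on $F$, while $|\chi(x)+1|<\delta/2$ for some multiple $x$ of $Na_0$. Decompose $x$ as above and let $\eps$ be the last summand.
\end{proof}

\section{Two periods}\label{sec:two}

\begin{prop}\label{pair}
Suppose $a_0,a_1$ is an irrational circuit in $G$ and that $L=\ov{\gen{a_0,a_1}}$ is not open. Let $q\colon G\to G/L$ be the quotient map and $V$ a compact neighbourhood of $0$ in $G/L$. Then there is $f\in BC(G)$, vanishing outside $q\inv(V)$, with $\Delta_{a_0}\Delta_{a_1}f=0$, which does not agree on $q\inv(V)$ with any finite sum of continuous functions, each having a period that generates a cocompact subgroup of $L$.

In particular, $a_0,a_1$ fail the decomposition property.
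\end{prop}

\begin{proof}
As $G/L$ is not discrete, there are continuous functions $\varphi_j\colon G/L\to[0,1]$, $j\geqslant 1$, of norm $1$ and with pairwise disjoint supports in $V$. By Lemma \ref{characters}, there are pairs of characters $\chi_{j,0},\chi_{j,1}$ satisfying condition (1) of that lemma and so that $\chi_{j,0}-\chi_{j,1}\to0$ uniformly on compact sets. The series
$$
f=\sum_j(\varphi_j\circ q)\cdot(\chi_{j,0}-\chi_{j,1})
$$
converges uniformly on compact sets, so $f\in BC(G)$ and $\Delta_{a_0}\Delta_{a_1}f=0$. Moreover, $P_{a_1}f=\sum_j(\varphi_j\circ q)\chi_{j,0}$. For $\eps\in L$, we thus have
$$
\sup_{q\inv(V)}|\Delta_\eps f|=\norm{\Delta_\eps f}\geqslant\norm{\Delta_\eps P_{a_1}f}=\sup_j|\chi_{j,0}(\eps)-1|.
$$
Since $1\neq\chi_{j,0}(a_0)\to1$, Lemma \ref{returns} shows that every neighbourhood of $0$ contains some $\eps\in L$ for which this exceeds $1$.

On the other hand, if $\gen c$ is cocompact in $L$, then $q\inv(V)$ is the sum of $\gen c$ and a compact set. So every continuous $c$-periodic function $u$ satisfies $\sup_{q\inv(V)}|\Delta_\eps u|\to0$ as $\eps\to0$.
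\end{proof}

\begin{exa}
For the periods $(1,0)$ and $(\sqrt2,0)$ in the plane, one may take
$$
f(t,y)=\sum_j\varphi_j(y)\big(e(m_jt)-e(n_jt/\sqrt2)\big),
$$
where $m_j,n_j$ are positive integers with $m_j-n_j/\sqrt2\to0$. Thus, unlike on the line, bounded continuous solutions of \eqref{diff} need not be uniformly continuous.
\end{exa}

\section{The volume obstruction}\label{sec:volume}

Fix $k\geqslant2$ and a point $o$ of the real hyperbolic space $\HH^k$. Let $H$ be the connected Lie group of orientation preserving isometries of $\HH^k$ and $\vol(y_0,\ldots,y_k)$ the signed volume of the geodesic simplex with vertices $y_i\in\HH^k$. We need the following standard facts (see, e.g., \cite{frigerio}). The function $\vol$ is continuous, alternating, $H$-invariant and, since $k\geqslant 2$, bounded. It satisfies the cocycle identity
\begin{equation}\label{cocycle}
\vol(y_0,\ldots,y_k)=\sum_{i=0}^k\vol(y_0,\ldots,y_{i-1},z,y_{i+1},\ldots,y_k).
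\end{equation}
By \cite{borel}, $H$ has a torsion-free cocompact lattice $\Sigma$, which we fix. The homogeneous cocycle
$$
\beta(h_0,\ldots,h_k)=\vol(h_0o,\ldots,h_ko)
$$
on $\Sigma$ represents the volume class of the closed manifold $\Sigma\backslash\HH^k$, and so is non-zero in $H^k(\Sigma,\C)$. In other words, $\beta\neq d\psi$ for every $\Sigma$-invariant $\psi\colon\Sigma^k\to\C$, where
$$
d\psi(h_0,\ldots,h_p)=\sum_{r=0}^p(-1)^r\psi(h_0,\ldots,\widehat{h_r},\ldots,h_p).
$$

The next lemma is a version of a classical fact about minimal ideals in compact affine semigroups (cf.\ \cite{CC}). We include the proof, as multiplication is continuous in only one variable here. Operators on $\ell^\infty(\Lambda)$ are given the topology induced by the maps $R\mapsto Ru(x)$, in which the linear contractions form a compact set.

\begin{lemme}\label{idempotent}
Suppose $\Lambda$ is a set and that, for each $g\in\Sigma$, we are given a non-empty closed convex set $\mathcal S_g$ of linear contractions of $\ell^\infty(\Lambda)$, so that $\mathcal S_g\mathcal S_h\subseteq\mathcal S_{gh}$. Then there are $\pi(g)\in\mathcal S_g$ with $\pi(g)\pi(h)=\pi(gh)$ for all $g,h\in\Sigma$.
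\end{lemme}

\begin{proof}
By compactness, the semigroup $\mathcal S_1$ has a minimal non-empty closed convex left ideal $\mathcal L$. For $T\in\mathcal L$, the continuous affine map $S\mapsto ST$ of $\mathcal L$ into itself has a fixed point by the Markov--Kakutani theorem. Its fixed points form a closed convex left ideal, which must be all of $\mathcal L$. So $ST=S$ for all $S,T\in\mathcal L$. Fixing $E\in\mathcal L$, we obtain $E^2=E$ and $ESE=E$ for all $S\in\mathcal S_1$.

If now $T,T'\in\mathcal S_g$, pick $S\in\mathcal S_{g\inv}$. As $SET'$ and $TES$ belong to $\mathcal S_1$,
$$
ETE=ET(ESET'E)=(ETESE)T'E=ET'E.
$$
Thus $E\mathcal S_gE$ consists of a single operator $\pi(g)\in\mathcal S_g$. Finally, $\pi(g)\pi(h)\in E\mathcal S_{gh}E$ and so $\pi(g)\pi(h)=\pi(gh)$.
\end{proof}

For the rest of this section, let $\Lambda=\Z^{k+1}$ and let $a_0,\ldots,a_n\in\Lambda$ be non-zero, with $a_0,\ldots,a_k$ linearly independent. Let $\Lambda_0$ be the intersection of the subgroups generated by $k+1$ linearly independent terms of $a_0,\ldots,a_n$. This is a finite index subgroup of $\Lambda$. Given a sequence $(\eps_j)$ in $\Lambda_0$, we set
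$$
A=\{u\in\ell^\infty(\Lambda)\mid u(x+\eps_j)\to u(x)\text{ for all }x\in\Lambda\}.
$$
This space will stand in for the continuous functions.

\begin{prop}\label{obstruction}
Suppose $\gamma_0,\ldots,\gamma_k\colon\Lambda\to\HH^k$ are maps so that
\begin{enumerate}
\item $\gamma_i$ is $a_l$-periodic for all $l\leqslant k$ with $l\neq i$,
\item for every $g\in\Sigma$, there is a subsequence of $(\eps_j)$ along which $\gamma_i(x+\eps_j)\to g\gamma_i(x)$ for all $i$ and all $x\in\Lambda$.
\end{enumerate}
Then $f=\vol(\gamma_0,\ldots,\gamma_k)$ is not a sum $u_0+\cdots+u_n$ of $a_i$-periodic functions $u_i\in A$.
\end{prop}

\begin{proof}
{\em The action of $\Sigma$.} Let $\mathcal S_g$ be the set of linear contractions $R$ of $\ell^\infty(\Lambda)$ that commute with translations, fix $A$ pointwise and satisfy
$$
R\big(\Phi(\gamma_0,\ldots,\gamma_k)\big)=\Phi(g\inv\gamma_0,\ldots,g\inv\gamma_k)
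$$
for every bounded continuous function $\Phi$ on $(\HH^k)^{k+1}$. These sets are closed and convex and $\mathcal S_g\mathcal S_h\subseteq\mathcal S_{gh}$. Moreover, $\mathcal S_g$ contains every cluster point of the operators $\tau_{\eps_j}$ along the subsequence that (2) provides for $g\inv$. So let $\pi$ be given by Lemma \ref{idempotent}.

The operators $\pi(g)$ preserve periodicity and hence act coefficientwise on the complex $C_\bullet$ of Section \ref{sec:means}. Since $\pi(1)$ is idempotent, the spaces $M_p=\pi(1)C_p$ form a complex of $\Sigma$-modules that is a direct summand of $C_\bullet$. By Lemma \ref{exact}, it is exact at $M_p$ for $p\geqslant1$. As $\Sigma$ acts freely on $\Sigma^p$, we obtain the following.
\begin{itemize}
\item[$(*)$] If $p\geqslant 1$ and $\phi\colon\Sigma^p\to M_p$ is equivariant with $\partial\phi=0$, then $\phi=\partial\psi$ for some equivariant $\psi\colon\Sigma^p\to M_{p+1}$.
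\end{itemize}

{\em An invariant functional.} Choose a linear functional $\ell$ on $\R^{k+1}$ that is non-zero on every $a_i$ and set $b_i=a_i/\ell(a_i)$. Define $\omega\colon C_{k+1}\to\C$ by
$$
\omega(v)=\sum_{i_0<\cdots<i_k}\det(b_{i_0},\ldots,b_{i_k})\cdot v_{i_0,\ldots,i_k}(0).
$$
The alternating $(k+2)$-form $\ell\wedge\det$ on $\R^{k+1}$ is zero and $\ell(b_i)=1$, whence
$$
\sum_{r=0}^{k+1}(-1)^r\det(b_{i_0},\ldots,\widehat{b_{i_r}},\ldots,b_{i_{k+1}})=0.
$$
That is, $\omega\circ\partial=0$. Also, if $\det(b_{i_0},\ldots,b_{i_k})\neq0$, then $v_{i_0,\ldots,i_k}$ is invariant under $\Lambda_0$, so belongs to $A$ and is fixed by every $\pi(g)$. It follows that $\omega\circ\pi(g)=\omega$.

{\em From $f$ to the volume class.} For $1\leqslant p\leqslant k+1$, define $\phi_p\colon\Sigma^p\to C_p$ as follows. If $i_1,\ldots,i_p$ are distinct elements of $\{0,\ldots,k\}$, the coefficient $\phi_p(h_1,\ldots,h_p)_{i_1,\ldots,i_p}$ is obtained from $\vol(\gamma_0,\ldots,\gamma_k)$ by replacing each $\gamma_{i_r}$ with the constant $h_ro$. All other coefficients are $0$. The coefficients have the required periods by (1), and they are alternating both in the $i_r$ and in the $h_r$. By the definition of $\mathcal S_g$ and the invariance of $\vol$,
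$$
\pi(g)\phi_p(h_1,\ldots,h_p)=\phi_p(gh_1,\ldots,gh_p).
$$
So $\phi_p$ is an equivariant map into $M_p$.

By \eqref{cocycle}, we have $\partial\phi_1(h)=f$ for all $h$. Next, for $p\leqslant k$, apply \eqref{cocycle} with $z=h_0o$ to each coefficient of $\phi_p(h_1,\ldots,h_p)$. Separating the terms in which $z$ replaces some $\gamma_i$ from those in which it replaces some $h_ro$, we get
$$
\phi_p(h_1,\ldots,h_p)=\partial\phi_{p+1}(h_0,\ldots,h_p)+\sum_{r=1}^p(-1)^{r-1}\phi_p(h_0,\ldots,\widehat{h_r},\ldots,h_p).
$$
In other words, $\partial\phi_{p+1}=d\phi_p$. Note finally that
$$
\omega\circ\phi_{k+1}=\det(b_0,\ldots,b_k)\cdot\beta,
$$
where the determinant is non-zero.

{\em Conclusion.} Suppose that $f=\partial u$ for some $u\in C_1$ with coefficients in $A$. Then $u$ is a $\Sigma$-invariant element of $M_1$. By $(*)$, we have $\phi_1=u+\partial\psi_1$ for an equivariant $\psi_1\colon\Sigma\to M_2$, whereby $d\phi_1=\partial d\psi_1$. Assume that $p\leqslant k$ and that $d\phi_p=\partial d\psi_p$ for an equivariant $\psi_p\colon\Sigma^p\to M_{p+1}$. Then $\partial(\phi_{p+1}-d\psi_p)=0$, so $(*)$ gives an equivariant $\psi_{p+1}$ with
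$$
\phi_{p+1}=d\psi_p+\partial\psi_{p+1},
$$
and hence $d\phi_{p+1}=\partial d\psi_{p+1}$. By induction, we reach this equation for $p=k$. Applying $\omega$ to it, we find that
$$
\det(b_0,\ldots,b_k)\cdot\beta=d(\omega\circ\psi_k).
$$
As $\omega\circ\psi_k\colon\Sigma^k\to\C$ is $\Sigma$-invariant, this contradicts the non-vanishing of the volume class.
\end{proof}

\section{Three or more periods}\label{sec:three}

It remains to construct maps $\gamma_i$ as in Proposition \ref{obstruction} for which the volume $f$ extends continuously to $G$. We obtain them as infinite products, in the manner in which transitive skew products are built from limits of coboundaries (cf.\ \cite{GW}).

\begin{thm}\label{circuit}
Suppose $G$ is a compactly generated metrisable locally compact abelian group and $a_0,\ldots,a_n$ are non-zero elements generating a torsion-free subgroup $D$. Assume that $a_0,\ldots,a_k$ is an irrational circuit for some $k\geqslant2$. Then $a_0,\ldots,a_n$ fail the decomposition property.
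\end{thm}

\begin{proof}
Let $\Gamma=\gen{a_0,\ldots,a_k}$ and let $\Lambda\cong\Z^{k+1}$ consist of the elements of $D$ having a non-zero multiple in $\Gamma$, together with $0$. Define $\Lambda_0$ as in Section \ref{sec:volume}, using those $a_i$ that lie in $\Lambda$, and pick $N\geqslant1$ with $N\Gamma\subseteq\Lambda_0$.

Let $c_1,\ldots,c_r$ list the remaining $a_i$ and let $Y$ be the set of sums of non-empty subfamilies of $c_1,\ldots,c_r$. Because $D/\Lambda$ is finitely generated and torsion-free, there is a homomorphism $\theta\colon D\to\R$ with kernel $\Lambda$. Changing the sign of a period does not affect the decomposition property. After doing so and rescaling $\theta$, we may assume that $0<\theta(y)<\frac12$ for all $y\in Y$. Choose a closed arc $J\subseteq\T$ with $-1$ in its interior that contains neither $1$ nor any of the points $\pm e(\theta(y))$, $y\in Y$.

Since $H$ is path connected, there is for each $g\in\Sigma$ a continuous map $\rho_g\colon\T\to H$ with $\rho_g(-1)=g$ and $\rho_g=1$ outside $J$. Let $g_1,g_2,\ldots$ list the elements of $\Sigma$, each infinitely often. Fix also an enumeration of $D$ and compact neighbourhoods $K_1\subseteq K_2\subseteq\cdots$ of $0$ whose interiors cover $G$.

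{\em Construction.} Starting from the constant maps $\gamma_i^0=o$, we shall choose characters $\chi_{j,0},\ldots,\chi_{j,k}$ and elements $\eps_j\in N\Gamma$ for $j\geqslant1$ and define continuous maps on $G$ by
$$
\gamma_i^j(x)=\rho_{g_j}\big(\chi_{j,i}(x)\big)\gamma_i^{j-1}(x),\qquad f^j=\vol(\gamma_0^j,\ldots,\gamma_k^j).
$$
Let $F_j$ consist of $a_0,\eps_1,\ldots,\eps_{j-1}$ and the first $j$ elements of $D$. We require, for all $i\leqslant k$, that
\begin{enumerate}
\item[(i)] $\chi_{j,i}(a_l)=1$ for $l\leqslant k$ with $l\neq i$,
\item[(ii)] $|f^j-f^{j-1}|<2^{-j}$ on $K_j$,
\item[(iii)] $|\chi_{j,i}-e\circ\theta|<1/j$ on $F_j$,
\item[(iv)] $|\chi_{j,i}(\eps_j)+1|<1/j$,
\item[(v)] ${\sf dist}(\eps_j,0)<1/j$ and ${\sf dist}\big(\gamma_i^{j-1}(x+\eps_j),\gamma_i^{j-1}(x)\big)<1/j$ for $x\in F_j$.
\end{enumerate}
To arrange this, first pick a neighbourhood $U\subseteq K_j$ of $0$ all of whose elements satisfy (v). Then apply Lemma \ref{characters} to $K_j$, $F_j$ and a small $\delta>0$, which gives (i) and (iii). If all the vertices $\gamma_i^{j-1}(x)$ were moved by the same isometry $\rho_{g_j}(\chi_{j,0}(x))$, the volume would not change. So (ii) holds for small $\delta$ by uniform continuity on compact sets. Finally, $0<|\chi_{j,0}(a_0)-1|<\delta$. For small $\delta$, Lemma \ref{returns} thus provides $\eps_j\in U\cap N\Gamma$ with $|\chi_{j,0}(\eps_j)+1|<\frac1{2j}$. As $\eps_j\in K_j$, this gives (iv) once $\delta<\frac 1{2j}$.

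By (ii), the $f^j$ converge uniformly on compact sets to a continuous function $f$, which is bounded because $\vol$ is. By \eqref{cocycle},
$$
f^j=\sum_{i=0}^k\vol(\gamma_0^j,\ldots,\gamma_{i-1}^j,o,\gamma_{i+1}^j,\ldots,\gamma_k^j),
$$
and the $i$th term is $a_i$-periodic by (i). In the limit, we get $\Delta_{a_0}\cdots\Delta_{a_k}f=0$ and hence also $\Delta_{a_0}\cdots\Delta_{a_n}f=0$.

{\em The limiting vertices.} Suppose $x\in y+\Lambda$, where $y\in Y\cup\{0\}$. By (iii), $\chi_{j,i}(x)\to e(\theta(y))\notin J$. The sequence $\gamma_i^j(x)$ is thus eventually constant, say with value $\gamma_i(x)$, and
$$
f(x)=\vol\big(\gamma_0(x),\ldots,\gamma_k(x)\big).
$$
By (i), $\gamma_i$ is $a_l$-periodic for all $l\leqslant k$ with $l\neq i$.

If $j$ is large and $m>j$, then $x,\eps_j\in F_m$ and $\theta(\eps_j)=0$. So $\chi_{m,i}(x+\eps_j)$ is within $2/m$ of $e(\theta(y))$ and therefore outside $J$. For large $j$, we thus have
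$$
\gamma_i(x+\eps_j)=\rho_{g_j}\big(\chi_{j,i}(x+\eps_j)\big)\,\gamma_i^{j-1}(x+\eps_j).
$$
Here $\gamma_i^{j-1}(x+\eps_j)\to\gamma_i(x)$ by (v), while $\chi_{j,i}(x+\eps_j)\to-e(\theta(y))$ by (iii) and (iv). This has two consequences.
\begin{enumerate}
\item[(a)] If $y=0$ and $g\in\Sigma$, then $\gamma_i(x+\eps_j)\to g\gamma_i(x)$ along those $j$ with $g_j=g$.
\item[(b)] If $y\in Y$, then $-e(\theta(y))\notin J$ and so $\gamma_i(x+\eps_j)\to\gamma_i(x)$.
\end{enumerate}

{\em Conclusion.} Let $A\subseteq\ell^\infty(\Lambda)$ be the space associated with $(\eps_j)$ in Section \ref{sec:volume} and let $W$ be the span of the functions in $A$ that are $a_i$-periodic for some $a_i\in\Lambda$. By (a) and Proposition \ref{obstruction}, we have $f|_\Lambda\notin W$. On the other hand, (b) and \eqref{cocycle} with $z=o$ show that $(\tau_yf)|_\Lambda\in W$ for all $y\in Y$. Expanding the product
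$$
\tilde f=(I-\tau_{c_1})\cdots(I-\tau_{c_r})f,
$$
we conclude that $\tilde f|_\Lambda\notin W$.

Suppose now that $f=f_0+\cdots+f_n$ for some $a_i$-periodic $f_i\in BC(G)$. The above product annihilates $f_i$ when $a_i\notin\Lambda$. So $\tilde f$ is a sum of bounded continuous functions, each of which is $a_i$-periodic for some $a_i\in\Lambda$. Because $\eps_j\to0$, their restrictions to $\Lambda$ belong to $A$. Thus $\tilde f|_\Lambda\in W$, which is a contradiction.
\end{proof}

\section{Classification}

\begin{proof}[Proof of Theorem \ref{euclid}]
If $\gen{a_1,\ldots,a_n}$ is discrete, apply Proposition \ref{discrete}. Otherwise, choose among the $a_i$ a basis for their real span. Some $a_l$ is not a rational combination of this basis, since the group would then be contained in a lattice of the span. This $a_l$ and the basis vectors occurring in its expansion form an irrational circuit. If the circuit has at least three terms, Theorem \ref{circuit} applies.

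Suppose instead that it has two terms. The closed subgroup $L$ that they generate is a line, which is not open as $d\geqslant2$. Let $c_1,\ldots,c_r$ be the $a_i$ outside $L$. After changing signs, there is a linear functional $\theta$ on $\R^d/L$ with $\theta(q(c_s))\geqslant3$ for all $s$. Let $f$ be given by Proposition \ref{pair} for a compact neighbourhood $V$ on which $|\theta|\leqslant1$. Then $f$ satisfies \eqref{diff} and
$$
(I-\tau_{c_1})\cdots(I-\tau_{c_r})f=f\quad\text{on }q\inv(V).
$$
If $f$ had a continuous decomposition \eqref{sum}, the left-hand side would be a sum of continuous functions with non-zero periods in $L$. This contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
That (1)$\Rightarrow$(2) is trivial.

(3)$\Rightarrow$(1): Case (a) is covered by Proposition \ref{rank one} and case (b) by Proposition \ref{discrete}. In case (c), let $a\in G$ be non-compact. Some multiple of $a$ generates a cocompact subgroup of $G_0$, so the image of $G_0$ in $G/\gen a$ is compact and open. This image has a finite index open subgroup $K$ isomorphic to $\T$ or $\Z_p$. Every element of $G/\gen a$ has a positive multiple in $K$, and every closed subgroup of $K$ is finite or open. So Proposition \ref{rank one} applies again.

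(2)$\Rightarrow$(3): By repeating a period, we see that pairs also have the decomposition property. Moreover, (2) passes to open subgroups, as functions on these may be extended by $0$. Write $G=\R^d\times G_1$, where $G_1$ has a compact open subgroup $U$.

Suppose first that $d\geqslant1$. Any non-zero $v\in\R^d$ gives an irrational circuit $v,\sqrt2v$ in $\R^d\times U$, so the line $\R v$ is open by Proposition \ref{pair}. Thus $d=1$ and $G_1$ is discrete. If $G_1$ had an element of infinite order, then $G$ would have an open subgroup $\R\times\Z$. This contains the irrational circuit $(1,0),(0,1),(\sqrt2,1)$, contrary to Theorem \ref{circuit}. So (c) holds.

Suppose now that $d=0$ and that (a) and (b) both fail. Let $a$ be a non-compact element, so that $\gen a+U\cong\Z\times U$ is open. For every $c\in U$ of infinite order, the pair $a,a+c$ is an irrational circuit in this group. By Proposition \ref{pair}, $\ov{\gen c}$ is therefore open. Such elements $c$ exist, because a non-discrete finitely generated subgroup meets $U$ in an infinite finitely generated group. Replacing $U$ with one of the groups $\ov{\gen c}$, we may assume that the dual $\widehat U$ is an infinite subgroup of the abstract group $\T$. By duality, every homomorphism $\widehat U\to\T$ with infinite image has finite kernel.

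If $\widehat U$ is not a torsion group, it maps onto a group $Q$ with $\Z\leqslant Q\leqslant\Q$. Since $Q$ embeds in $\T$, the kernel is finite. Since $Q/\Z$ embeds in $\T$ and $\Z$ is infinite, $Q/\Z$ is finite. So $Q\cong\Z$ and $U$ has an open subgroup isomorphic to $\T$. If $\widehat U$ is a torsion group, it is contained in $\Q/\Z$. It has only finitely many non-zero primary components, as it would otherwise be a direct sum of two infinite groups. One of them is thus a Pr\"ufer group, and the projection onto it has finite kernel. So $U$ has an open subgroup isomorphic to $\Z_p$.

We may hence assume that $U$ is $\T$ or $\Z_p$. Pick $c\in U$ of infinite order. If some $b\in G$ had infinite order modulo $G_0=\gen a+U$, then $a,b,a+b+c$ would be an irrational circuit in the open subgroup $\gen{a,b}+U\cong\Z^2\times U$, contrary to Theorem \ref{circuit}. So $G/G_0$ is a torsion group and (c) holds.
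\end{proof}

\begin{rem}\label{three}
In $\R\times\Z$, two elements either generate a discrete subgroup or are incommensurable elements of $\R\times\{0\}$. By Propositions \ref{discrete} and \ref{rank one}, every pair therefore has the decomposition property, whereas the triple $(1,0),(0,1),(\sqrt2,1)$ does not.
\end{rem}

\end{document}
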